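\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\SD}{SDiff}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathfrak{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{lm}{Lemma}
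\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{re}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Energy minimizers in the orbit of a Reeb field]{Energy minimizers in the adjoint orbit of a Reeb field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold's problem asks for the field of least energy in a given orbit of the group of volume preserving diffeomorphisms. We fix the orbit of a Reeb field on a closed 3-manifold and let the metric vary. If all the Reeb trajectories are closed, we prove that a smooth global minimizer exists for a non-empty open set of metrics, which for the Hopf field contains every nearly round metric on the 3-sphere. For most metrics near a Sasakian metric with simple first curl eigenvalue $2$, the minimizer is a steady Euler flow that is neither Beltrami nor symmetric. If instead the closed trajectories fill no open set, we prove that for a generic metric there is no smooth minimizer. In particular, among the Reeb fields of real analytic contact forms, Arnold's problem is solvable for an open set of metrics exactly for those of quasi-regular Sasakian structures.
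\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A steady Euler flow on a closed Riemannian 3-manifold $(M,g)$ is a vector field $X$ whose dual 1-form $\alpha=X^\flat$ satisfies
\begin{equation}\label{euler}
\imath_X\dif\alpha=-\dif\beta,\qquad \di X=0,
\end{equation}
for some function $\beta$, called the Bernoulli function. The same equations describe magnetohydrostatic equilibria. The eigenfields of the $\cu$ operator, or Beltrami fields, are solutions with constant $\beta$.

Steady Euler flows are the critical points of the energy
$$
E_g(X)=\frac12\int_M\abs{X}_g^2\,\upsilon_g
$$
on the adjoint orbits of the group $\SD(M)$ of volume preserving diffeomorphisms. Arnold~\cite{Ar} posed the problem of finding the field of least energy in a given orbit. Such a field would be the ground state of magnetic relaxation, and a steady flow with prescribed topology~\cite{Mo,AK}. Since the work of Grad~\cite{Gr} and Parker~\cite{Pa} it has been expected that relaxed states are usually singular.

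The standard source of smooth solutions is Arnold's inequality between energy and helicity: the eigenfields of the first positive eigenvalue $\mu_1$ of $\cu$ are minimizers. (For the sharp conformally invariant form of this inequality see~\cite{WZ}.) Answering a question of Ghrist and Komendarczyk~\cite{GK}, Peralta-Salas and Slobodeanu~\cite{PS} proved that the Reeb field of a Sasakian 3-manifold is a minimizer if and only if $\mu_1=2$. In these examples the metric is tailored to the field. When the metric is perturbed, the first eigenfield in general leaves the orbit, and Arnold's inequality no longer produces a solution. In the opposite direction, some fields are not steady for any metric~\cite{CV}, and in an axisymmetric toroidal domain there is a locally generic set of fields whose orbits contain no equilibrium~\cite{EP25}. This leads to the following:
\\

\noindent{\bf Question:} For which orbits is Arnold's problem well posed, in the sense that it has a smooth solution for an open set of metrics?
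\\

We study this question for Reeb fields. Let $\eta$ be a contact form on a closed connected 3-manifold $M$, with Reeb field $\xi$ and contact distribution $\DD$. We fix the volume form $\upsilon=\frac12\eta\wedge\dif\eta$ and the orbit
$$
\Oo=\{\psi_*\xi:\ \psi\in\SD(M)\}.
$$
Let $\Mm$ be the space of smooth metrics with volume form $\upsilon$. With the $C^\infty$ topology it is a Baire space. Fixing the volume form is no restriction: by Moser's theorem~\cite{Ms}, every metric is homothetic to one in $\Mm$, and nearby metrics are homothetic to nearby ones. A \emph{minimizer} for $g\in\Mm$ is an element of $\Oo$ at which $I(g)=\inf_\Oo E_g$ is attained. We set
$$
\Ww=\{g\in\Mm:\ \text{there is a minimizer for } g\}.
$$

Our first main theorem is a dichotomy.

\begin{te}\label{T:main1}
Let $\xi$ be the Reeb field of a contact form on a closed connected $3$-manifold.
\begin{enumerate}
\item If all the trajectories of $\xi$ are closed, then $\Ww$ has non-empty interior in $\Mm$.
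\item If the union of the closed trajectories of $\xi$ has empty interior, then $\Ww$ is meagre in $\Mm$.
\end{enumerate}
In particular, if the contact form is real analytic, then $\Ww$ has non-empty interior when $\xi$ is the Reeb field of a quasi-regular Sasakian structure, and is meagre otherwise.
\end{te}

Item (2) applies to every nondegenerate contact form and to every irregular Sasakian structure. The theorem leaves out the smooth, non-analytic forms whose closed trajectories fill an open set but not the whole manifold; we do not settle that case.

Our second main theorem locates the open sets of item (1) and describes the minimizers.

\begin{te}\label{T:main2}
Let $(M,\xi,\eta,\phi,g_0)$ be a compact quasi-regular Sasakian $3$-manifold with $\mu_1=2$. Assume either that it is the round sphere $\Ss^3$, or that every eigenfield with eigenvalue $2$ that is tangent to $\DD$ has a zero. Then every $g\in\Mm$ in a neighbourhood of $g_0$ has a minimizer $\xi_g$.

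If the eigenvalue $2$ is simple, then $\xi_g$ can be chosen to depend smoothly on $g$, and there is $c>0$ such that
\begin{equation}\label{growth}
E_g(Y)-E_g(\xi_g)\geq c\min_\pm\norm{Y\pm\xi_g}_{L^2}^2\qquad\text{for all }Y\in\Oo.
\end{equation}
Moreover, the Bernoulli function of $\xi_g$ is then non-constant for $g$ in an open and dense subset of the neighbourhood.
\end{te}

The assumption on zeros is automatic if the eigenvalue is simple or if $\pi_1(M)$ is infinite. A generic metric has no isometries~\cite{Eb}, so Theorem~\ref{T:main2} gives global minimizers that are neither Beltrami nor symmetric. To our knowledge these are the first smooth solutions of Arnold's problem, in a fixed orbit with non-zero helicity, for an open set of metrics.

Equilibria with closed lines and no continuous symmetry go back to Lortz~\cite{Lo}. Counterexamples to Grad's conjecture have recently been constructed in Euclidean domains~\cite{GLT,La,EPP}, in~\cite{GLT} by a Nash--Moser scheme, and earlier for metrics adapted to a given equilibrium~\cite{CDP}. Those works concern critical points. We also use the Nash--Moser theorem to produce candidates. To prove that one of them is a global minimizer we combine helicity with a quadratic inequality that holds on the whole orbit of a periodic field (Lemma~\ref{L:loop}). For non-existence we use a Baire argument and a $\DD$-homothetic deformation along a minimizer, modelled on the one in~\cite{PS}. The case of tori with twist relies on two classical ideas from plasma physics, Mercier's criterion~\cite{Me} and Newcomb's small solution at a resonant surface~\cite{Ne}, which we prove in the form needed here.

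Section~\ref{S:2} collects the variation formulas and some facts on Sasakian manifolds and invariant tori. Theorem~\ref{T:main2} and item (1) of Theorem~\ref{T:main1} are proved in Section~\ref{S:3}. Section~\ref{S:4} contains the Baire argument. Item (2) is proved in Section~\ref{S:5} for fields without twist and in Section~\ref{S:6} for fields with twist. In Section~\ref{S:7} we return to the manifolds studied in~\cite{PS}.

Throughout the paper, integrals and divergences are taken with respect to $\upsilon$, and $\norm{\cdot}$ is the $L^2$ norm. Objects are smooth unless stated otherwise. We write $\pm\Oo=\Oo\cup(-\Oo)$.

\section{Reeb fields and steady Euler flows}\label{S:2}

In this section we fix the notation and prove two lemmas on invariant tori. Every $X\in\Oo$ is the Reeb field of a contact form $\eta_X$ with $\dif\eta_X=2\imath_X\upsilon$.

\subsection{Variation formulas and deformations of the metric}

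Let $X\in\Oo$, $g\in\Mm$ and $\alpha=X^\flat$. For any vector field $v$,
\begin{equation}\label{lie}
(\mathcal L_vg)(X,\cdot)=[X,v]^\flat+\imath_v\dif\alpha+\dif(\alpha(v)).
\end{equation}
If $v$ is divergence free with flow $\Phi_t$, then $E_g(\Phi_{t*}X)=E_{\Phi_t^*g}(X)$. The first derivative at $t=0$ vanishes for all such $v$ if and only if \eqref{euler} holds. The second derivative is
\begin{equation}\label{second}
Q(v)=\int\abs{w}^2+\alpha([w,v])=\int\abs{w}^2+\dif\alpha(v,w),\qquad w=[X,v].
\end{equation}

The helicity $H(Y)=(\cu^{-1}Y,Y)_{L^2}$ of an exact field does not depend on $g\in\Mm$, and it is constant and positive on $\pm\Oo$~\cite{AK}. Expanding $H(X+w)=H(X)$ we get
\begin{equation}\label{hel}
\int\eta_X(w)=-H(w)\qquad\text{if }X+w\in\pm\Oo.
\end{equation}

Let $g_\perp=g-\alpha\otimes\alpha/\alpha(X)$, and let $Y_\perp$ be the component of $Y$ orthogonal to $X$. For $a>0$ and for a small 1-form $\theta$ we define two metrics in $\Mm$:
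\begin{align}
g_a&=a^{2/3}\big(g+(a^{-1}-1)g_\perp\big),\label{homot}\\
g[\theta]&=\frac{(\alpha+\theta)\otimes(\alpha+\theta)}{(\alpha+\theta)(X)}+\Big(\frac{\alpha(X)}{(\alpha+\theta)(X)}\Big)^{1/2}g_\perp.\label{gtheta}
\end{align}
For a Sasakian metric and $X=\xi$, the first one is a constant multiple of the $\DD$-homothetic deformation with constant $a$. The second one satisfies $g[\theta](X,\cdot)=\alpha+\theta$, and therefore
\begin{multline}\label{Etheta}
E_{g[\theta]}(X+w)-E_{g[\theta]}(X)\\
=E_g(X+w)-E_g(X)+\int\theta(w)+O\Big(\int\abs{\theta}\abs{w}^2\Big).
\end{multline}

\subsection{The curl operator on Sasakian 3-manifolds}\label{S:2.2}

We use the conventions of~\cite{PS}, so that $\xi$ is a unit Killing field and $\cu\xi=2\xi$. The following facts are proved in~\cite[Sections 2 and 4]{PS}. If $\cu Y=\mu Y$, then $\Delta(\eta(Y))=\mu(\mu-2)\eta(Y)$, where $\Delta\geq0$ is the Hodge Laplacian. If moreover $Y$ is tangent to $\DD$, then $\phi Y$ is also a $\mu$-eigenfield and $[\xi,Y]=\mu\,\phi Y$. In that case $Y$ is a $\mu/a$-eigenfield for the $\DD$-homothetic deformation with constant $a$.

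Hence the eigenfields with $0<\mu<2$ are tangent to $\DD$. The eigenspace of $\mu=2$ is $\RR\xi\oplus K$, where $K$ consists of fields tangent to $\DD$ whose length is constant along $\xi$, and $\mathcal L_\xi$ is an automorphism of $K$. After a $\DD$-homothetic deformation with small constant, $\mu_1=2$ and $K=0$.

\subsection{Invariant tori}

\begin{de}
A \emph{band} for $X\in\Oo$ is an open subset of $M$ with coordinates $(x,\vartheta)\in J\times\TT^2$, where $J$ is an interval, in which $\upsilon=\dif x\wedge\dif\vartheta_1\wedge\dif\vartheta_2$ and $X=\Omega(x)\cdot\partial_\vartheta$. It is a \emph{twist band} if $\det(\Omega,\Omega')$ does not vanish, and a \emph{rigid band} if $\Omega$ is constant with irrational slope.
\end{de}

On a band, a bar denotes the average over $\TT^2$.

\begin{lm}\label{L:band}
Assume that the closed trajectories of $X\in\Oo$ fill no open set, and let $F$ be a non-constant first integral of $X$. Then there is a twist band or a rigid band on which $\dif F\neq0$.
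\end{lm}

\begin{proof}
Define $Y$ by $\imath_Y\upsilon=\dif(F\eta_X)$. This field is divergence free, commutes with $X$ and satisfies $Y(F)=0$. Since $\imath_X\imath_Y\upsilon=-\dif F$, it is independent of $X$ where $\dif F\neq0$. By the Arnold--Liouville theorem, near a component of a regular level of $F$ there are angles in which $X$ and $Y$ are linear on each level. The density of $\upsilon$ is then a function of $F$, and a change of the transverse coordinate gives a band.

Let $A(x)\cdot\dif\vartheta$ be the tangential part of $\overline{\eta_X}$. Averaging $\eta_X(X)=1$ and $\imath_X\dif\eta_X=0$ gives $A\cdot\Omega=1$ and $A'\cdot\Omega=0$, so $A\cdot\Omega'=0$. If the band contains no twist band, then $\Omega'$ is parallel to $\Omega$, and hence zero. The slope is irrational by assumption.
\end{proof}

\begin{lm}\label{L:rigid}
Let $X\in\Oo$ be a minimizer for $g$. On a twist band or a rigid band,
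\begin{equation}\label{current}
\dif\alpha=\dif x\wedge j,\qquad j=j_1(x)\dif\vartheta_1+j_2(x)\dif\vartheta_2,\qquad \dif\beta=j(X)\,\dif x.
\end{equation}
On a rigid band, $\beta$ is constant.
\end{lm}

\begin{proof}
The irrational tori are dense, so continuous first integrals depend only on $x$. The form $\dif\alpha$ is invariant under $X$. Thus its $\dif\vartheta_1\wedge\dif\vartheta_2$ coefficient is a first integral, and it vanishes by Stokes' theorem. The other coefficients are then first integrals too, which gives \eqref{current}.

On a rigid band choose $k\in\ZZ^2\setminus\{0\}$ with $\omega=k\cdot\Omega\to0$. Then $\omega\neq0$, $\abs{k}\to\infty$, and we may assume that $k^\perp/\abs{k}\to\Omega/\abs{\Omega}$. For $q\in C_c^\infty(J)$ the field
$$
v=q\cos(k\cdot\vartheta)\,\partial_x-\sin(k\cdot\vartheta)\Big(\frac{q'k}{\abs{k}^2}\pm\frac{q\,k^\perp}{\abs{k}}\Big)\cdot\partial_\vartheta
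$$
is divergence free, and \eqref{second} gives $Q(v)=\mp\omega\abs{\Omega}^{-1}\int q^2j(X)+o(\omega)$. As $Q(v)\geq0$ for both signs and all $q$, we conclude that $j(X)=0$.
\end{proof}

\section{Existence of minimizers near quasi-regular Sasakian metrics}\label{S:3}

In this section we prove Theorem~\ref{T:main2}. We construct a finite-dimensional family of candidates, and then show that every field of low energy is beaten by a member of this family.

Norms and differential operators refer to $g_0$. Let $\varphi_t$ be the Reeb flow, with $\varphi_T=\Id$. Let $\Pi$ be the average of a tensor over this circle action, and $L=\mathcal L_\xi$. We denote by $\Xx$ the space of divergence free fields and set
$$
V=\{Y\in\Xx:\ \Pi Y=0,\ Y\perp K\}.
$$
The operator $L$ has an $L^2$-bounded inverse on $V$. In particular the fields in $V$ are exact. Since $\Pi K=0$, the orthogonal complement of $V$ in $\Xx$ is $\Pi\Xx\oplus K$. Let $P_1$ and $P_0$ be the orthogonal projections of the space of all vector fields onto $V$ and onto $\Pi\Xx\oplus K$. They commute with $L$ and $\Delta$, because $\xi$ is Killing.

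The next lemma says that each invariant 1-form defines a functional on the orbit that is stationary at $\xi$, with a global quadratic bound.

\begin{lm}\label{L:loop}
There is a constant $C$ such that, for every $1$-form $\theta$ with $L\theta=0$ and every $Y\in\pm\Oo$,
$$
\Big|\int\theta(Y-\xi)\Big|\leq C\norm{\theta}_{C^1}\norm{Y-\xi}^2.
$$
\end{lm}

\begin{proof}
The trajectory $\gamma_p$ of $Y$ through $p$ is $T$-periodic. Hence $c_p(t)=\varphi_{-t}(\gamma_p(t))$, $0\leq t\leq T$, is a closed curve, and its velocity is $\dif\varphi_{-t}(Y-\xi)$. The integral of $\theta$ over a closed curve of length $\ell$ is at most $C\norm{\theta}_{C^1}\ell^2$. This follows from Stokes' theorem if $\ell$ is small, and is obvious otherwise. Therefore
$$
\Big|\int_0^T\theta(Y-\xi)(\gamma_p(t))\,\dif t\Big|=\Big|\int_{c_p}\theta\Big|\leq CT\norm{\theta}_{C^1}\int_0^T\abs{Y-\xi}^2(\gamma_p(t))\,\dif t.
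$$
Now integrate in $p$ and use that the flow of $Y$ preserves $\upsilon$.
\end{proof}

\begin{pr}\label{P:family}
There is a smooth family $\psi_{g,\kappa}\in\SD(M)$, defined for $g$ near $g_0$ and small $\kappa\in K$, such that
\begin{equation}\label{reduced}
\int(\psi_{g,\kappa}^*g)(\xi,w)=0\qquad\text{for all }w\in V.
\end{equation}
It satisfies $\psi_{g_0,0}=\Id$ and $\frac{\dif}{\dif t}\psi_{g_0,t\kappa}\vert_{t=0}=\kappa$.
\end{pr}

\begin{proof}
For a small vector field $u$ put $\psi(p)=\exp_p(u(p))$, $g'=\psi^*g$, $\alpha=g'(\xi,\cdot)$ and $\psi^*\upsilon=\rho\,\upsilon$. Let $C_0^\infty$ be the space of functions with zero mean, and consider the smooth tame map
$$
\mathcal F(g,u)=\big(P_1\alpha^\sharp+P_0u,\ \rho-1\big)\in\Xx\times C_0^\infty.
$$
We have $\mathcal F(g_0,0)=0$, and we want to solve $\mathcal F(g,u)=(\kappa,0)$. By the Nash--Moser theorem~\cite[III.1.1.1]{Ha}, there is a locally unique solution, smooth in $(g,\kappa)$, provided that $D_u\mathcal F$ is invertible near $(g_0,0)$ with a smooth tame family of inverses.

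We describe a variation $\dot u$ by $v=(\dif\psi)^{-1}\dot\psi$. Then $\dot u=m_0v$, where $m_0$ is an automorphism of $TM$ close to the identity. By \eqref{lie},
$$
D_u\mathcal F\,\dot u=\Big(P_1\big(g'(Lv,\cdot)+\imath_v\dif\alpha\big)^\sharp+P_0m_0v,\ \di(\rho v)\Big).
$$
Every $v$ can be written uniquely as
$$
v=\rho^{-1}\big(\nabla f+P_0y+L^{-1}P_1y\big),\qquad f\in C_0^\infty,\ y\in\Xx.
$$
The second component of $D_u\mathcal F\,\dot u$ is $-\Delta f$, which determines $f$ tamely. The first one is a tame function of $f$ plus $\mathcal Ty$, where $\mathcal T:\Xx\to\Xx$ is a finite sum
$$
\mathcal T=\sum_iA_i\,m_i\,B_i.
$$
Here $A_i\in\{P_0,P_1\}$, $B_i\in\{P_0,P_1,LP_0,L^{-1}P_1\}$, and the $m_i$ are endomorphisms of $TM$ that depend tamely on $(g,u)$. The $A_i$ and $B_i$ are bounded on $L^2$ and commute with $\Lambda=1+\Delta$.

For $v\in\Xx$ we have $\dif(\imath_v\dif\eta)=-2\imath_{Lv}\upsilon$. Hence at $(g_0,0)$
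$$
\mathcal T=P_0+(1-2\cu^{-1})P_1,
$$
which is invertible on every Sobolev completion of $\Xx$. Consequently, for nearby $(g,u)$, $\mathcal T$ has a uniformly bounded inverse on the $L^2$ completion. The commutator $[\Lambda^n,m_i]$ is a differential operator of order at most $2n-1$. Since $m_i$ is bounded in $C^1$, interpolation gives
$$
\norm{[\Lambda^n,m_i]y}\leq C_n\big(\norm{y}_{H^{2n-1}}+\norm{m_i}_{C^{2n}}\norm{y}\big).
$$
Applying the $L^2$ bound to $\Lambda^ny$ and absorbing the $H^{2n-1}$ norm, we obtain
$$
\norm{y}_{H^{2n}}\leq C_n\Big(\norm{\mathcal Ty}_{H^{2n}}+\sum_i\norm{m_i}_{C^{2n}}\norm{\mathcal Ty}\Big)
$$
on a neighbourhood that does not depend on $n$. This also holds along the segment joining the $m_i$ to their values at $(g_0,0)$, so $\mathcal T$ is invertible on each $H^{2n}$ by the method of continuity. The inverse is continuous and tame, hence smooth tame~\cite[II.3.1.1]{Ha}. The last assertion follows from $D_u\mathcal F(g_0,0)\kappa=(\kappa,0)$.
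\end{proof}

We write $\xi_{g,\kappa}=(\psi_{g,\kappa})_*\xi\in\Oo$.

\begin{pr}\label{P:local}
There are $r_0,\delta,c>0$ and a neighbourhood of $g_0$ in $\Mm$ with the following property. If $g$ is in this neighbourhood, $Y\in\pm\Oo$ and $\norm{Y-\xi}\leq\delta$, then for some $\kappa$ with $\abs{\kappa}\leq r_0$,
$$
E_g(Y)\geq E_g(\xi_{g,\kappa})+c\norm{Y-\xi_{g,\kappa}}^2.
$$
\end{pr}

\begin{proof}
Let $P_K$ be the orthogonal projection onto $K$, and consider the map $\kappa\mapsto P_K(\psi_{g,\kappa}^*Y)$. For $(g,Y)=(g_0,\xi)$ it vanishes at $0$, where its derivative is the automorphism $-L$ of $K$. So it has non-zero degree on every small ball $\abs{\kappa}\leq r_0$. This persists if $g$ is close to $g_0$ and $\delta$ is small in terms of $r_0$. We choose a zero $\kappa$ of this map; if $K=0$ there is nothing to choose. Put
$$
w=\psi_{g,\kappa}^*Y-\xi,\qquad g'=\psi_{g,\kappa}^*g,\qquad\alpha=g'(\xi,\cdot).
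$$
Then $w\perp K$, so $(1-\Pi)w\in V$, and \eqref{reduced} gives $\int\alpha(w)=\int(\Pi\alpha)(w)$. Using \eqref{hel},
\begin{equation}\label{expand}
E_g(Y)-E_g(\xi_{g,\kappa})=E_{g'}(w)+\int\alpha(w)=E_{g'}(w)-H(w)+\int(\Pi\alpha-\eta)(w).
\end{equation}
Since $\mu_1=2$, expansion in eigenfields shows that every exact field $Z$ satisfies
\begin{equation}\label{gap}
E_{g_0}(Z)-H(Z)\geq c_0\dist(Z,\RR\xi\oplus K)^2
\end{equation}
with a fixed $c_0>0$. The component of $w$ along $K$ vanishes, and its component along $\xi$ is $O(\norm{w}^2)$ by \eqref{hel}. If $r_0$, $\delta$ and the neighbourhood are small, then $\norm{w}$ is small, and thus $E_{g_0}(w)-H(w)\geq\frac12c_0\norm{w}^2$. Moreover $g'-g_0$ and $\Pi\alpha-\eta$ are then as small as we wish in $C^1$. By Lemma~\ref{L:loop}, the right-hand side of \eqref{expand} is at least $\frac14c_0\norm{w}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main2}]
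Let $\mathcal H=\{R_*\xi:R\in SO(4)\}$ for the round sphere, and $\mathcal H=\{\pm\xi\}$ in the other case. We claim that there is $\delta'>0$ such that, for $g$ near $g_0$,
\begin{equation}\label{conc}
Y\in\Oo,\quad E_g(Y)\leq E_g(\xi)+\delta'\quad\Longrightarrow\quad\dist(Y,\mathcal H)\leq\delta/2.
\end{equation}
It suffices to consider a sequence $Y_n\in\Oo$ with $E_{g_0}(Y_n)\to E_{g_0}(\xi)=H(\xi)$, and to show that it accumulates on $\mathcal H$. By \eqref{gap}, a subsequence converges in $L^2$ to an eigenfield $Y=t\xi+Z$, with $Z\in K$ and $\norm{Y}=\norm{\xi}$. On the round sphere every such field belongs to $\mathcal H$.

In the other case, let $\varphi^Y$ and $\varphi^{Y_n}$ be the flows. Gronwall's inequality gives
$$
\dist(\varphi_T^Y(p),p)=\dist(\varphi_T^Y(p),\varphi_T^{Y_n}(p))\leq C_Y\int_0^T\abs{Y-Y_n}(\varphi_s^{Y_n}(p))\,\dif s.
$$
Integrating in $p$ we see that $\varphi_T^Y=\Id$. As $Y$ is a Beltrami field, $\mathcal L_YY^\flat=\dif\abs{Y}^2$. Integrating this over a period shows that the time average of $\abs{Y}^2=t^2+\abs{Z}^2$ is the same on all trajectories of $Y$. By assumption $Z$ has a zero, so it vanishes on a Reeb circle, and this circle is invariant under $Y$. Hence $Z=0$ and $Y=\pm\xi$, which proves \eqref{conc}.

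Now take a minimizing sequence for $E_g$. By \eqref{conc}, a subsequence stays within distance $\delta$ of one element of $\mathcal H$. We may assume that this element is $\xi$: either we change the sign of the sequence, or we pull back the sequence and the metric by a rotation, having chosen a rotation invariant neighbourhood of $g_0$. Proposition~\ref{P:local} then gives
$$
I(g)\geq\min_{\abs{\kappa}\leq r_0}E_g(\xi_{g,\kappa}),
$$
so the infimum is attained.

Suppose that $K=0$, and let $\xi_g=\xi_{g,0}$. If $E_g(Y)\leq E_g(\xi)+\delta'$, then \eqref{growth} follows from \eqref{conc} and Proposition~\ref{P:local}. Otherwise the left-hand side of \eqref{growth} is at least $\delta'$, and the inequality holds with a smaller $c$ because $\norm{Y\pm\xi_g}^2\leq C(1+E_g(Y))$.

Having a non-constant Bernoulli function is an open condition on $g$. To see that it is dense, let $F$ be a non-constant first integral of $\xi$, put $\theta=(\psi_{g,0})_*(F\eta)$, and form $g[\eps\theta]$ with $X=\xi_g$. This adds the invariant form $\eps F\eta$ to $\alpha$, and so does not change the value of $\mathcal F$. By local uniqueness the minimizer does not change. Its Bernoulli function, however, changes by $\eps F\circ\psi_{g,0}^{-1}$.
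\end{proof}

\begin{proof}[Proof of item (1) of Theorem~\ref{T:main1}]
By Wadsley's theorem~\cite{Wa}, a Reeb flow all of whose trajectories are closed is a circle action. An invariant adapted metric is $K$-contact, hence Sasakian in dimension three~\cite{BG}. By Subsection~\ref{S:2.2}, a $\DD$-homothetic deformation has $\mu_1=2$ and $K=0$. Constant rescalings of the field and the metric do not affect the problem, so Theorem~\ref{T:main2} applies.
\end{proof}

\section{Compactness of minimizers for generic metrics}\label{S:4}

In this section and the next two we assume that $\Ww$ is not meagre, and look for a contradiction. We first turn this assumption into uniform bounds.

\begin{pr}\label{P:baire}
There is a non-empty set $\Ww^*\subset\Ww$ of metrics whose non-zero $\cu$ eigenvalues are simple, with the following property. Let $X$ be a minimizer for $g_*\in\Ww^*$, let $r\geq5$, and let $g=(g_*)_a$ be the deformation \eqref{homot} along $X$, with $a<1$ close enough to $1$. Then
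\begin{equation}\label{strict}
E_g(Y)-E_g(X)\geq c\norm{Y_\perp}^2\qquad\text{for all }Y\in\pm\Oo
\end{equation}
with $c>0$. Moreover, there are a neighbourhood $\Uu$ of $g$ and a set $\Gg\subset\Uu\cap\Ww^*$, dense in $\Uu$, such that:
\begin{enumerate}
\item each metric in $\Gg$ has a minimizer $\psi_*X$, with $\psi$ in a fixed bounded subset of $C^{r+1}$;
\item if $g_n\in\Gg$ tends to $g$ and the corresponding $\psi_n$ tend to $\psi$ in $C^r$, then $\psi_*X=\pm X$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $\Ww_{r,k}$ be the set of metrics having a minimizer $\psi_*\xi$ with $\norm{\psi}_{C^{r+1}}\leq k$. Let $\mathcal K_{r,k}$ be the $C^r$ closure of $\{\psi\in\SD(M):\norm{\psi}_{C^{r+1}}\leq k\}$. It is a compact set of volume preserving $C^r$ diffeomorphisms. The function $I$ is continuous on $\Mm$. So, for $\hat g$ in the closure of $\Ww_{r,k}$, the set
$$
S_{r,k}(\hat g)=\{\psi_*\xi:\ \psi\in\mathcal K_{r,k},\ E_{\hat g}(\psi_*\xi)=I(\hat g)\}
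$$
is non-empty and compact in $C^0$, and it is upper semicontinuous in $\hat g$. By Fort's theorem~\cite{Fo}, an upper semicontinuous map into the compact subsets of a metric space is continuous outside a meagre set.

For each $(r,k)$ we remove from $\Ww$ the points of $\Ww_{r,k}$ at which $S_{r,k}$ is discontinuous. We also remove the points of $\Ww_{r,k}$ that lie in the closure of the largest open set in which $\Ww_{r,k}$ is meagre. Finally we remove the metrics with a multiple non-zero $\cu$ eigenvalue. These last metrics form a meagre set: by~\cite{EP12} the simplicity of any finite number of the lowest non-zero eigenvalues is an open and dense condition, and Moser's theorem transfers this to $\Mm$. Altogether we have removed a meagre set, and $\Ww^*$ is what remains.

Given $g_*$, $X$ and $r$, choose $k$ such that $X=\psi_*\xi$ with $\norm{\psi}_{C^{r+1}}\leq k$. There is an open neighbourhood $\Uu$ of $g_*$ in each non-empty open subset of which $\Ww_{r,k}$ is not meagre. It contains $g$ if $a$ is close to $1$. The set $\Gg=\Uu\cap\Ww_{r,k}\cap\Ww^*$ is dense in $\Uu$ and satisfies (1). Inequality \eqref{strict} follows from
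$$
E_g(Y)=a^{2/3}\big(E_{g_*}(Y)+(a^{-1}-1)E_{g_*}(Y_\perp)\big).
$$

In the situation of (2), the field $Y=\psi_*X$ has $E_g(Y)=I(g)=E_g(X)$. Inequality \eqref{strict} passes to the limit, so $Y_\perp=0$, and then $Y\in S_{r,k}(g_*)$. Suppose that $Y\neq\pm X$. Since $X$ has no zeros, $Y\otimes Y-X\otimes X$ is then non-zero at some point. Having rank at most two, it is not a multiple of the identity. Hence there is a curve $g_t$ in $\Mm$ through $g_*$ along which $E_{g_t}(Y)$ has a smaller derivative than $E_{g_t}(X)$ at $t=0$. By continuity of $S_{r,k}$ there are $X_t\in S_{r,k}(g_t)$ tending to $X$. For small $t>0$,
$$
I(g_t)=E_{g_t}(X_t)\geq I(g_*)+t\,\partial_tE_{g_t}(X)\vert_{t=0}+o(t)>E_{g_t}(Y)\geq I(g_t),
$$
which is absurd.
\end{proof}

We will use the proposition as follows. Fix a 1-form $\theta$ with support $S$ and let $\eps\to0^+$ along a sequence. Choose $g_\eps\in\Gg$ tending to $g$, with $\norm{g_\eps-g[\eps\theta]}_{C^1}\leq\eps^4$, and pass to a subsequence along which $\psi_\eps\to\psi$ in $C^r$. By (2), the field
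\begin{equation}\label{Z}
Z=X+w=\Psi_*X,\qquad\Psi=\psi_\eps\circ\psi^{-1}\to\Id\quad\text{in }C^r,
\end{equation}
is a minimizer for $g_\eps$, up to sign. In particular $w\to0$ in $C^{r-1}$. From $E_{g_\eps}(Z)\leq E_{g_\eps}(X)$, \eqref{Etheta} and \eqref{strict} we get
\begin{equation}\label{basic}
c\norm{w_\perp}^2\leq-\eps\int\theta(w)+C\eps\norm{w}_{L^2(S)}^2+C\eps^4.
\end{equation}

\section{Proof of Theorem~\ref{T:main1} for Reeb fields without twist}\label{S:5}

In this section we assume that the closed trajectories of $\xi$ fill no open set and that $\xi$ has no twist band. By Lemmas~\ref{L:band} and~\ref{L:rigid}, every minimizer for every metric then has a constant Bernoulli function. We take $X$ and $g$ as in Proposition~\ref{P:baire}, with $r=5$.

\subsection{Fields with a rigid band}

We perturb the metric so as to force a non-constant Bernoulli function. On the band, let $A=A_1\dif\vartheta_1+A_2\dif\vartheta_2$ be a constant form with $A(X)=1$. Take $\theta=p(x)A$ with $0\neq p\in C_c^\infty(J)$, and let $Z=X+w$ be as in \eqref{Z}. Write $w=fX+w_\perp$.

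We subtract the equations $\imath_Z\dif(g_\eps(Z,\cdot))=0$ and $\imath_X\dif\alpha=0$. Since $w\to0$ in $C^1$, we obtain
\begin{equation}\label{linff}
X(f)\alpha-\abs{X}^2\dif f+\imath_X\dif(w_\perp^\flat+\eps\theta)+\imath_{w_\perp}\dif\alpha=o(\norm{w}+\eps)\quad\text{in }H^{-1}.
\end{equation}
Also $X(f)=-\di w_\perp$. Hence \eqref{linff} bounds $\norm{\dif f}_{H^{-1}}$, and so the $L^2$ distance from $f$ to its mean, by $C(\norm{w_\perp}+\eps)+o(\norm{w})$. By \eqref{hel} the mean of $f$ is $O(\norm{w_\perp}+\norm{w}^2)$. Thus $\norm{w}\leq C(\norm{w_\perp}+\eps)$, and \eqref{basic} yields $\norm{w}\leq C\eps$.

Let $(y,\Theta)=(x,\vartheta)\circ\Psi^{-1}$, so that $Z(y)=0$ and $Z(\Theta)=\Omega$. We regard $\Theta-\vartheta$ as a small $\RR^2$-valued function; it satisfies $Z(\Theta-\vartheta)=-w(\vartheta)$. For $q\in C_c^\infty(J)$ the field $q(y)Z$ is divergence free, so $\int q(y)A(w)=0$. As $y\to x$ uniformly,
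\begin{equation}\label{flux}
\int q(x)A(w)=o(\eps).
\end{equation}
Taking $q=p$ in \eqref{flux} and using \eqref{basic}, we get $\norm{w_\perp}=o(\eps)$. Let $f_0$ be a weak $L^2$ limit of $f/\eps$. Then $X(f_0)=0$, so on the band $f_0$ depends only on $x$, and it vanishes there by \eqref{flux}. Dividing \eqref{linff} by $\eps$ and passing to the limit on the band gives $0=\imath_X\dif\theta=-p'\,\dif x$, a contradiction.

\subsection{Fields with no rigid band}

By Lemma~\ref{L:band}, the fields in $\Oo$ now have only constant first integrals. A minimizer $Z$ for any metric $\hat g$ satisfies $\cu Z=\lambda Z$, where $\lambda$ is a first integral. So $\lambda$ is the positive constant $2I(\hat g)/H(\xi)$. In particular $\dif\alpha=\lambda\,\imath_X\upsilon$ for the metric $g$, the form $\alpha$ is a contact form, and $\lambda$ is a simple eigenvalue if $a$ is close to $1$.

For a 1-form $\alpha'$ close to $\alpha$, define $X'$ by $\dif\alpha'=\lambda\,\imath_{X'}\upsilon$. It is a reparametrization of the Reeb field of $\alpha'$. Formula \eqref{gtheta}, with $X'$ in place of $X$, gives a metric $g'\in\Uu$ close to $g$ with $g'(X',\cdot)=\alpha'$. Thus $X'$ is a $\lambda$-eigenfield for $g'$, and it spans the sum of the eigenspaces with eigenvalue near $\lambda$. Approximate $g'$ by metrics in $\Gg$. By item (1) of Proposition~\ref{P:baire} we obtain an eigenfield $\psi_*X$ for $g'$, with $\psi$ of class $C^5$, whose eigenvalue $2I(g')/H(\xi)$ is near $\lambda$. It is therefore a multiple of $X'$.

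It follows that the set of traces of the linearized return maps of the closed Reeb trajectories of $\alpha'$ is the same for all $\alpha'$ near $\alpha$. This set is countable, because nondegenerate contact forms are dense. On the other hand, every Reeb field on a closed 3-manifold has a closed trajectory~\cite{Ta}. Multiplying $\alpha$ by functions that equal $1$ to first order along such a trajectory, we can compose its linearized return map with any element of $SL(2,\RR)$ near the identity. So the set of traces contains an interval, a contradiction. \qed

\section{Proof of Theorem~\ref{T:main1} for Reeb fields with twist}\label{S:6}

In this section we assume that $\xi$ has a twist band. We construct a smooth perturbation of the metric whose linear response is singular at a resonant torus. We then show that the minimizers follow this response too closely to stay bounded in $C^{r-1}$.

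\subsection{The second variation on a twist band}

Let $X$ be a minimizer for $g$. On a twist band we write a divergence free field as $v=h\partial_x+u$, with $u$ tangent to the tori. Then $\bar h$ is constant, and
$$
w=[X,v]=X(h)\partial_x+b,\qquad b=X(u)-h\Omega'.
$$
By \eqref{current} and an integration by parts on each torus, the bilinear form associated with \eqref{second} is
\begin{equation}\label{Qform}
\begin{split}
Q(v_1,v_2)&=\int(w_1^\flat+\imath_{v_1}\dif\alpha)(w_2)\\
&=\int g(w_1,w_2)+h_1j(b_2)+h_2j(b_1)+h_1h_2\,j(\Omega').
\end{split}
\end{equation}
It is continuous for the seminorm $\norm{v}_e=\norm{w}+\norm{h}$.

If $\bar h=0$ and $\chi=\chi(x)$ is a cutoff function, we set $v^\chi=\chi v-\chi'\mathcal Sh$. Here $\mathcal Sh$ is the flat gradient field on $\TT^2$ with divergence $h$. The field $v^\chi$ is divergence free, and
\begin{equation}\label{cut}
[X,v^\chi]=\chi w-\chi'\mathcal S(X(h)).
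\end{equation}

Let $G$ be the metric induced on the tori, and $N=\overline{G^{-1}}$. Let $\nu(x)$ be a Euclidean unit covector on $\TT^2$ with $\nu(\Omega)=0$, and put $s=\nu(\Omega')\neq0$. Mercier's discriminant is the function of $x$ given by
$$
D=\Big(N(\nu,j)-\frac s2\Big)^2-N(\nu,\nu)\big(N(j,j)-j(\Omega')\big).
$$

A torus is \emph{resonant} if $\Omega$ has rational slope there. When we work at a resonant torus we place it at $x=0$, and $\nu$, $s$ denote their values there. Let $X_0=\Omega(0)\cdot\partial_\vartheta$, and let $\Pi$ now be the average along the closed trajectories of $X_0$. It commutes with $X$, and $X_0$ is invertible on its kernel. Functions in its range are called resonant. For such a function $f$ the tangential differential has the form $(\partial f)\nu$, and
\begin{equation}\label{Xres}
X(f)=\nu(\Omega(x))\,\partial f=(sx+O(x^2))\,\partial f.
\end{equation}
The operator $\partial$ is invertible on resonant functions with zero mean. Put $N_0=\Pi G^{-1}\vert_{x=0}$. Along a sequence of distinct resonant tori converging to a given torus, the closed trajectories become equidistributed. Hence $N_0$ tends uniformly to the value of $N$ on that torus.

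\begin{lm}\label{L:mercier}
If \eqref{strict} holds, then $D>0$ on every twist band, even if the coordinates of the band are only of class $C^5$.
\end{lm}

\begin{proof}
By \eqref{strict} and density, $Q(v)\geq2c\norm{w_\perp}^2$ for all divergence free $v$ of class $C^1$. Fix a resonant torus. Let $h_0$ be a resonant function and $b_0$ a resonant tangential field, both with zero mean and compact support in $x>0$, such that $\nu(b_0)=-s\,\partial_x(xh_0)$. Put $b_1=G^{-1}N_0^{-1}b_0-b_0$, with $G$ evaluated at $x=0$; then $\Pi b_1=0$. We rescale these three objects by $f\mapsto\rho^{-1/2}f(x/\rho,\vartheta)$, without changing their names, and let $\rho\to0$.

Complete $\nu$ to a basis $(\nu,\nu_1)$ of constant covectors. Define a resonant field $u_0$ and a pair $(u_1,h_1)$ by
$$
\nu(u_0)=-\partial^{-1}\partial_xh_0,\qquad \nu_1(u_0)=X^{-1}\nu_1(b_0+h_0\Omega'),
$$
$$
u_1=X_0^{-1}b_1,\qquad h_1=-\int_0^x\di u_1\,\dif x.
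$$
The function $h_1$ and its tangential derivatives are $O(\rho^{1/2})$. Let $\chi$ be a fixed cutoff equal to $1$ near $0$. The field $v=h_0\partial_x+u_0+(h_1\partial_x+u_1)^\chi$ is divergence free, and by \eqref{cut} and \eqref{Xres} it has $h=h_0+o(1)$ and $w=b_0+b_1+o(1)$ in $L^2$. In the limit we get, for the unscaled data and with coefficients frozen at $x=0$,
$$
\int N_0^{-1}(b_0,b_0)+2h_0\,j(b_0)+h_0^2\,j(\Omega')\geq c'\int\nu(b_0)^2,
$$
where $c'>0$ is locally independent of the torus.

Let $e(\vartheta)\neq0$ be resonant with zero mean, and let $y$ be a constant vector with $\nu(y)=-s/2$. We take
$$
h_0=q(x)e,\qquad b_0=\big(qy-(xq'+\tfrac12q)\Omega'(0)\big)e.
$$
Let $q$ be $x^{-1/2}$ times a slowly varying cutoff in $\log x$, so that $\norm{xq'+\frac12q}=o(\norm{q})$. Then let the resonant torus tend to any given torus. We find that
$$
N^{-1}(y,y)+2j(y)+j(\Omega')\geq c's^2/4\qquad\text{whenever }\nu(y)=-s/2.
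$$
The minimum of the left-hand side under this constraint is $D/N(\nu,\nu)$.
\end{proof}

\subsection{A singular solution of the linearized problem}

\begin{lm}\label{L:sing}
Suppose that $D>0$ on some torus of a twist band. Put $\sigma=-\frac12+\sqrt D/\abs{s}$ there, and let $0<\tau<\min\{\frac14,\frac12(\sigma+\frac12)\}$. Then there are a resonant torus $x=0$, a smooth $1$-form $\theta$ and a field $v_*=h_*\partial_x+u_*$, both compactly supported in the band, with the following properties. The field $v_*$ vanishes for $x\leq0$, is smooth and divergence free for $x>0$, and:
\begin{enumerate}
\item for small $\rho>0$ there are smooth divergence free fields $v_\rho$, supported in a fixed compact subset of the band, with $\norm{v_\rho-v_*}_e\leq C\rho^\tau$ and $\norm{v_\rho}_{C^4}\leq C\rho^{-6}$;
\item $Q(v_*,v)+\int\theta([X,v])=0$ for every divergence free $C^1$ field $v$ on a sub-band containing the supports;
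\item $\norm{X(h_*)(x,\cdot)}_{L^2(\TT^2)}\geq c\,x^{\sigma+2}$ for small $x>0$.
\end{enumerate}
\end{lm}

\begin{proof}
\emph{The equations.} At a resonant torus, to be chosen below, we look for $v$ and a function $F$, both with zero mean, and for a $\TT^2$-invariant form $\gamma_0\dif x+\gamma$, such that
$$
\di v=0,\qquad w^\flat+\imath_v\dif\alpha=\dif F+\gamma_0\dif x+\gamma.
$$
Write $g=g_{xx}\dif x^2+2\,\dif x\,g_x+G$. The tangential part of the second equation reads
$$
b=G^{-1}\big(\dif_\vartheta F-hj-X(h)g_x+\gamma\big).
$$
Together with $\bar b=0$, this expresses $b$ and $\gamma$ in terms of $U=(h,F)$. What remains is
$$
u=X^{-1}(b+h\Omega'),\qquad\partial_xh=-\di u,\qquad\partial_xF+\gamma_0=g_{xx}X(h)+g_x(b)-j(u),
$$
and the mean of the last equation defines $\gamma_0$. We read $X^{-1}$ as a formal Laurent series in $x$, given by \eqref{Xres} on resonant functions and by the Neumann series about $X_0^{-1}$ on the kernel of $\Pi$. Thus $xX^{-1}=s^{-1}\partial^{-1}\Pi+O(x)$, and we obtain a formal system
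\begin{equation}\label{fuchs}
x\partial_xU=\sum_{n\geq0}x^nR_nU.
\end{equation}
The $R_n$ are continuous operators on pairs of smooth functions on $\TT^2$ with zero mean, and
$$
R_0U=-s^{-1}\big(\Pi\nu(b+h\Omega'),\ \partial^{-1}\Pi j(b+h\Omega')\big)\big\vert_{x=0}.
$$

\emph{The indicial operator.} The range of $R_0$ consists of resonant pairs. On such pairs we use the variables $(h,f)$, $f=\partial F$. Then $\Pi b=N_0(f\nu-hj+\gamma)$, with $N\gamma=-\overline{N_0(f\nu-hj)}$. So on resonant pairs $R_0$ is multiplication by a smooth matrix, plus a finite rank operator with smooth range that comes from $\gamma$. As the resonant torus tends to the given one, the finite rank part tends to zero in $L^2$ operator norm, and the matrix tends uniformly to
$$
\frac1s\begin{pmatrix}N(\nu,j)-s&-N(\nu,\nu)\\ N(j,j)-j(\Omega')&-N(\nu,j)\end{pmatrix}.
$$
The eigenvalues of this matrix are $\sigma$ and $-1-\sigma$. Its eigenvectors have non-zero first component, because $N(\nu,\nu)>0$.

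We fix the resonant torus so close to the given one that two conditions hold. First, the $L^2$ spectrum of $R_0$ on resonant pairs, and the pointwise spectrum of its matrix part, lie within $\tau/2$ of $\{\sigma,-1-\sigma\}$. Second, $\norm{f}\leq C\norm{h}$ on the non-zero spectral subspace $\mathcal E$ enclosed by the circle $\Gamma=\{\abs{z-\sigma}=\tau\}$. For $z\in\Gamma$ and $n\geq0$, the operator $z+n-R_0$ is then invertible on smooth resonant pairs. For $n\geq1$ it is invertible on all smooth pairs with zero mean, since $z+n\neq0$ and $R_0$ has resonant range.

\emph{The solution.} Choose a smooth $U^0\neq0$ in $\mathcal E$, and define
$$
U_0(z)=(z-R_0)^{-1}U^0,\qquad U_n(z)=(z+n-R_0)^{-1}\sum_{l=1}^nR_lU_{n-l}(z).
$$
Then
$$
U\sim\sum_{n\geq0}\frac1{2\pi\mathrm i}\oint_\Gamma x^{z+n}U_n(z)\,\dif z
$$
solves \eqref{fuchs} formally on $x>0$. Its $n$-th term is $O(x^{\sigma-\tau+n})$, together with all its derivatives along $x\partial_x$ and $\partial_\vartheta$. There are corresponding series for $u$, $\gamma$ and $\gamma_0$. By Borel summation we get smooth objects on $x>0$ with these expansions, which satisfy the equations up to errors that are flat at $x=0$. A flat correction of $u$ by means of $\mathcal S$ makes $v$ exactly divergence free.

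Let $v_*=v^\chi$ and $F_*=\chi F$, where $\chi=1$ near $0$, extended by zero to $x\leq0$. On $x>0$ we then have
\begin{equation}\label{source}
w_*^\flat+\imath_{v_*}\dif\alpha+\theta=\dif F_*+\gamma_*,
\end{equation}
where $\theta$ is smooth on the whole band and vanishes for $x\leq0$, and $\gamma_*$ is $\TT^2$-invariant. The leading term of $U$ is resonant, so
$$
\abs{h_*}+\abs{w_*}+\abs{\gamma_*}+x\abs{u_*}\leq Cx^{\sigma-\tau},\qquad\abs{X(h_*)}+\abs{X(F_*)}\leq Cx^{\sigma-\tau+1}.
$$
By adding the same smooth invariant form to $\theta$ and $\gamma_*$, we may assume that $\int\gamma_*(\Omega')=0$.

For (1), cut $v_*$ off with a function of $x/\rho$ that vanishes for $x\leq\rho$ and equals $1$ for $x\geq2\rho$. The bounds follow from \eqref{cut} and $\sigma-\tau+\frac12\geq\tau$.

For (2), evaluate \eqref{source} on $[X,v]$ and integrate over $x>\rho$. The term $\dif F_*$ contributes $\int_{x=\rho}X(F_*)h$, which tends to zero. The term $\gamma_*$ contributes $-\bar h\int\gamma_*(\Omega')=0$ in the limit.

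For (3), the leading term $x^{R_0}U^0$ lies in $\mathcal E$. Its norm is at least $cx^{\sigma+\tau}$, because $x^{-R_0}$ has norm $O(x^{-\sigma-\tau})$ on $\mathcal E$. Hence $\norm{\Pi h_*}_{L^2(\TT^2)}\geq cx^{\sigma+\tau}$ for small $x$, and we conclude with \eqref{Xres}.
\end{proof}

\subsection{Comparison with the minimizers}

We write $O^*(\delta)$ for a quantity whose $C^m$ norm on compact subsets of the band is at most $C\delta^{1-\varsigma}$, where $\varsigma$ depends only on $m$ and $r$, and tends to zero as $r\to\infty$ for fixed $m$. By interpolation, a quantity that is bounded in $C^{r-2}$ is $O^*(\delta)$ as soon as its $L^2$ norm satisfies such an estimate.

\begin{lm}\label{L:tangent}
Let $Z=X+w$ be as in \eqref{Z} and $\delta=\norm{w_\perp}$. On any relatively compact sub-band of a twist band there is a divergence free field $v$ such that $v=O^*(\delta)$ and $w=[X,v]+O^*(\delta^2)$.
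\end{lm}

\begin{proof}
By the twist condition, $\abs{k\cdot\Omega}+\abs{k\cdot\Omega'}\geq c\abs{k}$ locally. So at each $x$, either $\abs{k\cdot\Omega}\geq c'\abs{k}$, or $k\cdot\Omega/\abs{k}$ has a uniformly simple zero nearby. The mean value theorem then bounds the Fourier coefficient $f_k(x)$, $k\neq0$, of any function by $C\norm{(k\cdot\Omega)f_k}_{C^1}$. Summing over $k$,
\begin{equation}\label{cohom}
\norm{f-\bar f}_{C^0}\leq C\norm{X(f)}_{C^4},
\end{equation}
where the second norm is taken on a slightly larger sub-band.

Write $w=fX+w_\perp$ and $(y,\Theta)=(x,\vartheta)\circ\Psi^{-1}$. Then
$$
X(f)=-\di w_\perp,\quad(1+f)X(y)=-w_\perp(y),\quad(1+f)X(\Theta)=\Omega(y)-w_\perp(\Theta).
$$
By \eqref{cohom}, $f-\bar f$ and $y-\bar y$ are $O^*(\delta)$. Averaging the third equation gives $(1+\bar f)\Omega(x)=\Omega(\bar y)+O^*(\delta)$. By the twist condition, $\bar f$ and $\bar y-x$ are $O^*(\delta)$. The third equation now shows that $X(\Theta-\vartheta)=O^*(\delta)$. Hence $\Theta-\vartheta=t(x)+O^*(\delta)$, where $t=\overline{\Theta-\vartheta}$.

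The map $(y,\Theta-t(y))$ preserves $\upsilon$, pulls $X$ back to $Z$, and has the form $\Id-v$ with $v=O^*(\delta)$. Expanding these two properties gives $\di v=O^*(\delta^2)$ and $w=[X,v]+O^*(\delta^2)$. Finally, subtract a primitive in $x$ of $\di v$ from the $\partial_x$ component of $v$.
\end{proof}

\begin{proof}[Proof of item (2) of Theorem~\ref{T:main1} for fields with twist]
We first show that some $g_*\in\Ww^*$ has a minimizer with $D>0$ on a torus of a smooth twist band. Apply Proposition~\ref{P:baire} to any metric of $\Ww^*$, with $r=5$. Let $B$ be a twist band for $X$, and take $g_n$, $\psi_n$, $\psi$ as in item (2) of that proposition. Then $\psi(B)$ is a $C^5$ twist band for $\pm X$, so $D>0$ on it by Lemma~\ref{L:mercier}. The discriminant depends continuously on the metric coefficients in $C^1$. Hence, for large $n$, it is positive on a torus of the band $\psi_n(B)$ of the minimizer $\psi_{n*}X$.

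We fix such a $g_*$ and minimizer $X$. Choose $\tau$ as in Lemma~\ref{L:sing} and an integer $m>\sigma+4$; these choices remain valid for $(g_*)_a$ with $a$ near $1$. Fix $0<\varsigma<\tau/(200m)$, and take $r$ large in terms of $\tau$, $m$ and $\varsigma$. Let $g$ be given by Proposition~\ref{P:baire}, let $\theta$ and $v_*$ be given by Lemma~\ref{L:sing} for $g$, and let $Z=X+w$ be as in \eqref{Z}. By \eqref{basic} and Lemma~\ref{L:tangent}, on a sub-band containing $x=0$ and all the supports,
\begin{equation}\label{sizes}
\norm{v}_{C^1}+\norm{w}_{C^m}\leq C\eps^{1-\varsigma},\qquad\abs{w-[X,v]}\leq C\eps^{2-\varsigma}.
\end{equation}

Take $\rho=\eps^{1/40}$ and let $\Phi_t$ be the flow of $v_\rho$. Then $\eps\norm{v_\rho}_{C^4}\leq C\eps^{17/20}$, so all the cubic terms in the next two expansions are $O(\eps^{5/2})$. Taylor's formula for $E_{\Phi_t^*g}(X+w)$, together with \eqref{lie} and \eqref{Qform}, gives
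$$
E_g(\Phi_{-\eps*}Z)=E_g(Z)+\frac{\eps^2}2Q(v_\rho,v_\rho)-\eps Q(v_\rho,v)+O(\eps^{5/2}).
$$
The inequality $E_{g_\eps}(Z)\leq E_{g_\eps}(\Phi_{\eps*}X)$, together with \eqref{Etheta}, gives
$$
E_g(Z)\leq E_g(X)+\frac{\eps^2}2Q(v_\rho,v_\rho)+\eps\int\theta([X,\eps v_\rho-v])+O(\eps^{5/2}).
$$
We add these and use items (2) and (1) of Lemma~\ref{L:sing}:
$$
E_g(\Phi_{-\eps*}Z)-E_g(X)\leq\eps\,Q(v_\rho-v_*,\eps v_\rho-v)+O(\eps^{5/2})\leq C\eps^{2+\tau/50}.
$$
On the sub-band, $\Phi_{-\eps*}Z=X+w-\eps[X,v_\rho]+O(\eps^{3/2})$. The form $\dif x$ annihilates $X$, so \eqref{strict} shows that the function $q=\dif x(w)/\eps$ satisfies
\begin{equation}\label{close}
\norm{q-X(h_*)}\leq C\eps^{\tau/100}
\end{equation}
there.

For $x\leq0$ we have $h_*=0$, and $\norm{q}_{C^{r-1}}\leq C/\eps$. Since $r$ is large, interpolation with \eqref{close} bounds the $C^m$ norm of $q$ on $x\leq0$ by $C\eps^{\tau/200}$. By Taylor's formula and \eqref{sizes},
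$$
\abs{q}\leq C\big(\eps^{\tau/200}+\eps^{-\varsigma}x^m\big)\qquad\text{for }x\geq0.
$$
Define $\ell$ by $\ell^m=\eps^{\tau/200}$. On $0<x<\ell$, the last bound and \eqref{close} show that the $L^2$ norm of $X(h_*)$ is at most $C\eps^{-\varsigma}\ell^m$. By item (3) of Lemma~\ref{L:sing}, it is at least $c\ell^{m-1}$. Hence $c\leq C\eps^{\tau/(200m)-\varsigma}$, which is false for small $\eps$.
\end{proof}

Together with Section~\ref{S:5}, this proves item (2) of Theorem~\ref{T:main1}. For the last assertion of the theorem, suppose that the closed trajectories fill an open set. By Baire's theorem, one of the countably many local return maps to a small transverse disc is the identity on an open set. The return time is locally constant there, because the flow preserves $\eta$. So $\varphi_T=\Id$ on an open subset of $M$ for some $T>0$. If $\eta$ is real analytic, then $\varphi_T=\Id$ everywhere, and we are in the case of item (1). \qed

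\section{Minimizers on Sasakian 3-manifolds and weighted spheres}\label{S:7}

In this section we apply the main theorems to the manifolds considered in~\cite{PS}. It is proved there that the Reeb field of the $\DD$-homothetic deformation with constant $a$ is a minimizer if and only if $a\leq a_0$, for a positive threshold $a_0$. This holds for quasi-regular and irregular structures alike. Under general perturbations of the metric the two classes behave in opposite ways.

\begin{co}
For the Reeb field of a compact Sasakian $3$-manifold, the set $\Ww$ has non-empty interior if the structure is quasi-regular, and is meagre if it is irregular.
\end{co}

\begin{proof}
If the closed trajectories fill an open set, then $\varphi_T=\Id$ on an open set, as above. Since $\varphi_T$ is an isometry, the structure is then quasi-regular. Now apply Theorem~\ref{T:main1}.
\end{proof}

\begin{ex}
Let $\xi_{k,\ell}$ be the Reeb field of the weighted sphere with real weights $k,\ell>0$, which generates the flow $(z_1,z_2)\mapsto(e^{\mathrm i\ell t}z_1,e^{\mathrm ikt}z_2)$ on $\Ss^3$. Arnold's problem for $\xi_{k,\ell}$ is well posed if and only if $k/\ell$ is rational. In particular, no Diophantine condition on an irrational ratio makes it well posed.
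\end{ex}

Theorem~\ref{T:main2} also reaches into the range where the Reeb field is unstable.

\begin{co}
Let $M$ be a compact quasi-regular Sasakian $3$-manifold with infinite fundamental group. Then there is $a_1>a_0$ such that, for $a_0<a<a_1$, the $\DD$-homothetic deformation with constant $a$ has a smooth minimizer in the orbit of its Reeb field. This minimizer has strictly less energy than the Reeb field.
\end{co}

\begin{proof}
For $a=a_0$ we have $\mu_1=2$ by~\cite[Theorem 2]{PS}. It suffices to check the assumption on zeros in Theorem~\ref{T:main2}. If $Z\in K$ has no zeros, the Bochner formula of~\cite[Section 2.2]{PS} reads $-\Delta\log\abs{Z}=\frac12\Scal+1-4$. The function $\frac12\Scal+1$ is the Gauss curvature of the base orbifold, which therefore has positive Euler characteristic. The Euler number of the fibration is not zero, so $\pi_1(M)$ is finite, contrary to the assumption.
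\end{proof}

\begin{re}
Inequality \eqref{growth} implies that every minimizing sequence converges in $L^2$ to $\xi_g$, up to signs. It also gives nonlinear stability in ideal magnetohydrodynamics. A smooth solution conserves the total energy and keeps the magnetic field in its orbit. So if the initial velocity is small in $L^2$, and the initial magnetic field lies in $\Oo$ and is close to $\xi_g$ in $L^2$, the same holds for as long as the solution exists.
\end{re}

\end{document}
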